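\documentclass[aps,prb,reprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Adaptive Synaptogenesis with a Lifetime Error Guarantee on a Nanomagnetic Platform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive synaptogenesis lets a neuron grow and shed its own connections, and has been proposed as a route to lifelong learning on nanomagnetic edge hardware. That proposal rests on simulations. We give a supervised synaptogenesis rule with a proved error bound. A neuron with $n$ input lines holds only $S$ synapses and keeps no record of the other lines. On any $T$ patterns that are linearly separable with margin $\kappa$, presented in any order fixed in advance, it makes at most $Te^{-\Omega(\kappa^2S)}+O(n/\kappa^2)$ errors in expectation. Thus $O(\kappa^{-2}\ln T)$ synapses match the worst-case bound of a fully connected perceptron, and for long lifetimes this number of synapses is optimal up to a constant factor. With more synapses the errors fall as $n/S$ up to logarithms, which is optimal for fixed margin. The guarantee tolerates label noise, changes of task and memory upsets, and extends to the retention of past patterns when a hippocampal buffer is added. We map the rule onto nanomagnetic elements that need neither an analog multiplier nor non-volatile strain.
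\end{abstract}

\maketitle

\section{Introduction}

A device that learns at the edge may receive far more input lines than it can afford to connect to each neuron. It also has no control over the order of its experience. Classes can arrive one after another, disappear for a long time and then return. The device must therefore decide continually which few connections to keep, and it cannot evaluate a connection that it does not have.

Adaptive synaptogenesis addresses this by forming synapses at random, modifying them with a Hebbian rule and shedding the weak ones \cite{Baxter}. Mullick \emph{et al.}\ \cite{Mullick} placed it in a picture where a dense hippocampus supervises a sparse neocortex, simulated it on classes with non-overlapping inputs, and designed nanomagnetic accelerators for its operations. They give no bound on the number of errors, the number of synapses or the amount forgotten. Related rewiring rules have been run on neuromorphic chips \cite{Billaudelle}, and one has been shown to approach a stationary distribution over sparse networks \cite{Bellec}. These results do not bound the errors on an arbitrarily ordered stream.

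Such bounds are classical for dense neurons. With $n$ inputs and the margin $\kappa$ defined below, the perceptron makes at most $n/\kappa^2$ errors \cite{Novikoff}, and Winnow-type rules make $O(\kappa^{-2}\ln n)$ \cite{Littlestone}. Both read and store a weight for every input. The closest work with small memory concerns the problem of following the best of $n$ experts \cite{Srinivas,PZ,PR}. There, a memory polylogarithmic in $n$ and the horizon $T$ gives regret $\sqrt{nT}$ up to logarithms \cite{PR}. Recent variants treat sliding windows \cite{Braverman}, or limit the experts followed while still observing all of them \cite{Asi}. Using Ref.~\cite{PR} at every stage of online boosting \cite{BKL} is the best route to a sparse learner that we know from earlier work. It would need a hierarchy of expert pools at each stage, and would lose a polylogarithmic factor in both storage and errors.

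\emph{We show that one synapse per stage is enough. A local rule of growth and shedding then attains the perceptron's error bound with, up to a constant factor, no more synapses than a designer who knew the target in advance would need.}

\section{A brain inspired rule with a fixed synapse budget}

This section defines the rule. Its new ingredient is a reserve, which a synapse fills only when it is potentiated beyond full strength, and which decides when the synapse is shed. Section III proves the error bound and the matching limits, and Sec.~IV describes the hardware. All results are analytical. We report no simulations or measurements.

\subsection{Inputs and margin}

At presentation $t$ the neuron receives $x(t)\in[-1,1]^n$, makes a prediction, and is then told the label $y(t)=\pm1$. The stream is arbitrary, except that it does not depend on the neuron's random choices. We compare the neuron with a reference rule $u$, where $u_i\ge0$ and $\sum_iu_i=1$. The \emph{shortfall} of $u$ at margin $\kappa$ is
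\begin{equation}
V=\sum_t\Big[\kappa-y(t)\sum_iu_ix_i(t)\Big]_+ ,
\end{equation}
where $[v]_+=\max(v,0)$. The stream has margin $\kappa$ if $V=0$ for some $u$. A flipped label adds at most $1+\kappa$ to $V$. We take $\kappa=4/q$ with an integer $q\ge16$, which costs at most a constant factor in the margin.

Inhibitory weights and a bias are covered by counting the lines $-x_i$ and the constants $\pm1$ among the $n$ inputs. Several classes are handled with one neuron per class. For example, suppose that binary patterns of different classes occupy disjoint sets of lines, as in Ref.~\cite{Mullick}, and that each pattern activates at least a fraction $b$ of the lines of its class. Spreading weight $2/(2+b)$ evenly over those lines and putting the rest on the constant $-1$ gives margin $b/(2+b)$.

\begin{table}[b]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Name} & \textbf{Value}\\ \hline
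Hebbian step $q$ & $4/\kappa$\\ \hline
search factor $m$ & integer, $2\le m\le n$\\ \hline
range of strengths $L$ & integer, $L\ge q^2\ln(1+5m)$\\ \hline
reserve capacity $R$ & $L\,(1+\lceil n/(m-1)\rceil)$\\ \hline
number of slots $S$ & $2N\ge342\,m/\kappa^2$\\ \hline
gate offset $\epsilon$ & $1/(8mq^2)$\\ \hline
\end{tabular}
\caption{Model parameters. The choice $m=2$ needs the fewest synapses. Larger $m$ trades synapses for fewer errors.}
\label{tab}
\end{table}

\subsection{Gated Hebbian learning}

The neuron has $S=2N$ ordered \emph{slots}, with the parameters in Table~\ref{tab}. Slot $d$ holds one synapse, described by an address $a_d\in\{1,\dots,n\}$, a strength $k_d\in[0,L]$ and a reserve $r_d\in[1,R]$. Its weight is $w_d=W(k_d)$. The curve $W$ may differ between slots, provided that it is Lipschitz and
\begin{equation}
W(0)=0,\quad W(L)=1,\quad 0\le W'\le\frac{W+\frac1{5m}}{q^2}.
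\label{eq:W}
\end{equation}
The straight line $W=k/L$ qualifies if $L\ge5mq^2$. The curve
\begin{equation}
W(k)=\frac{(1+5m)^{k/L}-1}{5m}
\label{eq:exp}
\end{equation}
qualifies with $L=\lceil q^2\ln(1+5m)\rceil$, and we use this value in order-of-magnitude statements. It keeps a new synapse almost silent, so that trying a bad line costs little. A similar device is used in loss-free prediction \cite{KP}.

The partial excitations are
\begin{equation}
h_0=0,\qquad h_d=h_{d-1}+w_d\,x_{a_d}.
\end{equation}
The prediction is the sign of $h_D$, and $yh_D\le0$ counts as an error. The tap $D$ is drawn once, uniformly from $\{N,\dots,2N-1\}$, and has no effect on learning.

After the label arrives, a supervisory gate admits or vetoes the update of each slot. Using the weights from before any update, put
\begin{equation}
s_d=\frac{y\,h_d}{2q}+\epsilon\,[N-d]_+ .
\end{equation}
The gate of slot $d$ opens with probability
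\begin{equation}
p_d=f(s_{d-1}).
\end{equation}
A slot is therefore shown mainly the patterns that the slots before it handle poorly. The function $f$ takes values in $(0,1]$ and needs only three properties:
\begin{equation}
|(\ln f)'|\le1,\quad f(s)\le e^{-s},\quad f(s)\ge\tfrac12\ \text{ for }s\le0.
\label{eq:f}
\end{equation}
The logistic function $1/(1+e^s)$ is an example. Staged gating with a shifting offset is a form of online boosting, and we take it from Ref.~\cite{BKL}.

When its gate opens, the slot forms the Hebbian product $z=y\,x_a$ and updates its strength:
\begin{gather}
\tilde k=k+qz-1,\qquad o=[\tilde k-L]_+,\nonumber\\
k\leftarrow\min(L,[\tilde k]_+).
\label{eq:hebb}
\end{gather}
We call $o$ the \emph{overflow}.

\subsection{Synaptogenesis and shedding}

The same gate opening triggers two further steps.
\begin{itemize}
\item The overflow is added to the reserve, and one unit is spent:
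\begin{equation}
r\leftarrow\min(R,\,r+o)-1 .
\label{eq:res}
\end{equation}
\item If now $r<1$, the synapse is shed. A new one is born in the slot, with a uniformly random address, $k=0$ and $r=L$.
\end{itemize}
A run of unfavorable patterns can thus silence a synapse quickly, but drains its reserve only slowly. This lets a useful connection outlast a period in which it is misleading. Nothing is stored about unconnected lines, and at most $S$ lines are read per presentation.

\section{Model analysis}

\subsection{The lifetime error bound}

\begin{theorem}\label{thm:main}
Consider any $T$ consecutive presentations and any reference rule with shortfall $V$ on them. Assume that either $(m-1)^2\le n$, in which case the slots may start in any state, or all strengths start at zero. Then the expected number of errors is at most
\begin{equation}
T\exp\Big(-\frac{\kappa^2S}{256\,m}\Big)+32R+\frac{22V}{\kappa}.
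\label{eq:main}
\end{equation}
The expected number of updates, averaged over the slots, obeys the same bound.
\end{theorem}

For $T\ge4$ and $V=0$ this has the following consequences.
\begin{itemize}
\item With $m=2$ and $S\ge512\kappa^{-2}\ln T$, the neuron makes $O(n/\kappa^2)$ errors. This does not depend on $T$, or on how many tasks consistent with $u$ the stream contains, or on how often they recur.
\item With more slots, start from zero strengths and choose $m=\lfloor\kappa^2S/(256\ln T)\rfloor$, assumed to be at most $n$. Since $R=O(n\ln m/m\kappa^2)$, the expected number of errors is
\begin{equation}
O\Big(\frac{n\,\ln T\,\ln m}{\kappa^4S}\Big).
\label{eq:trade}
\end{equation}
\item If the reference rule changes at unannounced times and $(m-1)^2\le n$, the theorem applies between the changes. Each change adds $32R$ to the bound, so the neuron never loses its plasticity.
\end{itemize}
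We prove the theorem by treating one slot first and then the whole neuron.

\subsection{Synaptogenesis in a single slot}

Fix in advance the sequence of patterns admitted to one slot, and call them \emph{events} $\tau=1,\dots,G$. Write $z_i(\tau)$ for the product $yx_i$ at event $\tau$. Let $z(\tau)$ be this product on the line that is connected, and let $w(\tau)$ be the weight before the update.

\begin{lemma}\label{lem}
If the events have shortfall at most $V$, then under the assumptions of Theorem~\ref{thm:main},
\begin{equation}
\E\sum_{\tau=1}^Gw(\tau)\big[qz(\tau)-\tfrac13\big]\ge\frac{3}{8m}\,(G-Q),
\label{eq:lem}
\end{equation}
where $Q=8R+\frac43qV$.
\end{lemma}

\emph{Step 1: overflow certifies a useful contribution.} Extend $W$ by 0 below the range $[0,L]$ and by 1 above it, and put $\Psi(k)=\int_0^kW$. If $k'$ is the strength after Eq.~(\ref{eq:hebb}), then $\Psi(\tilde k)=\Psi(k')+o$. Let $\delta=1/5m$. By Eq.~(\ref{eq:W}), the logarithm of $W+\delta$ has slope at most $q^{-2}$. Between $k$ and $\tilde k$ we therefore have $W'\le q^{-2}(w+\delta)e^{(q+1)/q^2}$. Since $|\tilde k-k|\le q+1$ and $q\ge16$, Taylor's formula gives
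\[
\Psi(\tilde k)-\Psi(k)\le w\,(qz-1)+0.61\,(w+\delta).
\]
It follows that
\[
w\big(qz-\tfrac13\big)\ge\Psi(k')-\Psi(k)+o-\frac1{8m}.
\]
We sum over the events. Shedding resets $\Psi$ to zero, so the differences of $\Psi$ add up to at least minus its initial value. That value is zero if the strength starts at zero. Otherwise it is at most $L$, and $L\le R/m$ because $(m-1)^2\le n$. With $\mathcal O$ the total overflow, we obtain
\begin{equation}
\sum_\tau w\big(qz-\tfrac13\big)\ge\mathcal O-\frac G{8m}-\frac Rm .
\label{eq:step1}
\end{equation}

\emph{Step 2: four facts about a synapse.}
\begin{enumerate}
\item[(i)] If it starts with reserve $r_0$ and processes $\ell$ events, its overflow is at least $\ell-r_0$. This holds because Eq.~(\ref{eq:res}) never makes $r$ negative.
\item[(ii)] A new synapse is not shed before its $L$th event.
\item[(iii)] If a new synapse is shed at its $\ell$th event and $\ell<R$, its overflow is less than $\ell-L+1$. Indeed, a synapse whose reserve is ever capped at $R$ cannot be shed before its $R$th event. So the cap never acted, and the final reserve, which is below 1, equals $L-\ell$ plus the overflow.
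\item[(iv)] Over any run of its events, its overflow is at least $\sum(qz-1)-L$. This holds because its strength rises by at most $L$, and clipping at zero only raises the strength.
\end{enumerate}
Label each birth by the first event $\tau$ of the new synapse, and let $B$ count the births with $\tau\le G$. Adding (i) over all occupants of the slot, including the initial one, gives
\begin{equation}
\mathcal O\ge G-R-LB .
\label{eq:births}
\end{equation}

We split the births into three kinds. A birth is \emph{late} if $\tau>G-R+1$. A birth that is not late is \emph{promising} if there is a line on which a synapse born at $\tau$ would process at least $R$ events, and \emph{futile} otherwise. The kind depends on $\tau$ and on the fixed events, and not on the address actually drawn. This way of classifying times by a hypothetical draw follows Ref.~\cite{PZ}. By (ii), births are at least $L$ events apart. Since $L$ divides $R$,
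\begin{equation}
LB_{\rm late}\le R .
\label{eq:late}
\end{equation}

\emph{Step 3: futile births are few.} We use a covering argument in the manner of the rising sun lemma \cite{Riesz}. Let $\tau_1<\tau_2<\cdots$ be the futile births. The blocks $I_j=\{\tau_j,\dots,\tau_j+L-1\}$ are disjoint. Put
\[
Z_{ij}=\sum_{\tau\in I_j}[qz_i(\tau)-1]-L .
\]
Fix a line $i$ and imagine a synapse born on it at $\tau_1$. It would be shed at its $\ell$th event for some $L\le\ell<R$. It would process in full every block whose start lies in $J=\{\tau_1,\dots,\tau_1+\ell-L\}$. Applying (iv) to each of these blocks and then (iii) gives
\[
\sum_{j:\,\tau_j\in J}Z_{ij}\le\ell-L+1=|J| .
\]
Repeat this from the first futile birth beyond $J$, and continue until none is left. The resulting intervals are disjoint subsets of $\{1,\dots,G\}$ and contain every $\tau_j$. Hence $\sum_jZ_{ij}\le G$ for every line $i$.

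Now average over $i$ with the weights $u_i$. Since $q\kappa=4$, each block contributes at least $4L-L-L=2L$, minus $q$ times its shortfall. Therefore
\begin{equation}
LB_{\rm futile}\le\tfrac12(G+qV).
\label{eq:futile}
\end{equation}

\emph{Step 4: promising births produce overflow.} Whether a birth occurs at $\tau$ is decided by earlier addresses, and its own address is drawn afresh. A promising birth thus yields, with probability at least $1/n$, a synapse that processes at least $R$ events. By (i), that synapse has overflow at least $R-L\ge nL/(m-1)$. Consequently
\[
L\,\E B_{\rm promising}\le(m-1)\,\E\mathcal O .
\]
Inserting this and Eqs.~(\ref{eq:late}) and (\ref{eq:futile}) into Eq.~(\ref{eq:births}) gives
\[
m\,\E\mathcal O\ge\tfrac12G-2R-\tfrac12qV .
\]
Together with Eq.~(\ref{eq:step1}), this is Eq.~(\ref{eq:lem}). $\square$

\subsection{Supervised synaptogenesis in the whole neuron}

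We now prove Theorem~\ref{thm:main}. The lemma requires the events of a slot to be independent of the addresses that it draws, and the ordering of the slots ensures this. Realize each gate by comparing $p_d(t)$ with an independent uniform random number. Condition on these numbers for slots $1,\dots,d$, and on the address sequences of slots $1,\dots,d-1$. This fixes every opening of gate $d$, while the addresses drawn by slot $d$ remain independent and uniform. The lemma therefore applies to slot $d$.

The quantities $p_d(t)$, $w_d(t)$ and $z_d(t)=y(t)x_{a_d}(t)$ are all determined before the gate is sampled at time $t$. In expectation we may thus replace the indicator of an opening by $p_d(t)$. With $P_d=\E\sum_tp_d(t)$, the expected number of updates of slot $d$, we get
\begin{equation}
\E\sum_tp_dw_d\big(qz_d-\tfrac13\big)\ge\frac3{8m}(P_d-Q).
\label{eq:slot}
\end{equation}

Define $\phi(s)=\int_s^\infty f$, so that $0\le\phi(s)\le e^{-s}$. The first condition in Eq.~(\ref{eq:f}) gives $|f(s+v)-f(s)|\le f(s)(e^{|v|}-1)$. Integrating over $v$,
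\[
\phi(s+\Delta)-\phi(s)\le f(s)\big(-\Delta+\tfrac12\Delta^2e^{|\Delta|}\big).
\]
We apply this to $\Delta=s_d-s_{d-1}=w_dz_d/2q-\epsilon_d$, where $\epsilon_d=\epsilon$ for $d\le N$ and $\epsilon_d=0$ for $d>N$. Here $|\Delta|\le w_d/2q+\epsilon_d\le1.01/2q$. The quadratic term is then at most $(0.3/q)(w_d/2q+\epsilon_d)$, and
\[
\phi(s_d)-\phi(s_{d-1})\le p_d\Big[1.02\,\epsilon_d-\frac{w_d(qz_d-\frac13)}{2q^2}\Big].
\]
Let $\Phi_d=\E\sum_t\phi(s_d(t))$. Using Eq.~(\ref{eq:slot}) and $\epsilon=1/(8mq^2)$,
\[
\Phi_d-\Phi_{d-1}\le1.02\,\epsilon_dP_d-\tfrac32\epsilon\,(P_d-Q).
\]
We sum over all $2N$ slots. Since $\Phi_{2N}\ge0$ and $\Phi_0\le Te^{-\epsilon N}$,
\begin{equation}
0.48\sum_{d\le N}P_d+\frac32\sum_{d>N}P_d\le\frac{Te^{-\epsilon N}}{\epsilon}+3NQ .
\label{eq:sum}
\end{equation}

An error at tap $D\ge N$ means $s_D\le0$, and so $p_{D+1}\ge\frac12$. Averaging over $D$, the expected number of errors is at most
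\[
\frac2N\sum_{d>N}P_d\le\frac{4}{3\epsilon N}\,Te^{-\epsilon N}+4Q .
\]
Finally, $\epsilon N=\kappa^2S/256m\ge4/3$ and $4Q\le32R+22V/\kappa$, which gives Eq.~(\ref{eq:main}). Dividing Eq.~(\ref{eq:sum}) by $0.48S$ gives the bound on the updates. $\square$

\subsection{Limits on any sparse neuron}

Both the exponential term and the growth with $n$ are unavoidable. The first construction below is the standard one for majority votes \cite{BKL}.

\begin{theorem}\label{thm:low}
Let a learner with unlimited memory read at most $S$ lines per presentation, chosen in any adaptive way, and let $\kappa\le1/4$. There are streams of margin $\kappa$ on which its expected number of errors is at least
\begin{enumerate}
\item[(a)] $\frac18Te^{-5\kappa^2S}$, provided that $n\ge10S+5/\kappa^2$;
\item[(b)] $\frac14\min(T,\lfloor n/4S\rfloor)$.
\end{enumerate}
Part (a) holds even if the learner knows the reference rule.
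\end{theorem}

\emph{Proof.} It suffices to give random streams. In both parts the labels are independent fair signs.

For (a), let all the products $yx_i$ be independent signs with mean $2\kappa$, and let $u$ be uniform. Whichever $S$ lines are read, the learner sees $S$ independent noisy copies of $y$. Let $\mu_\pm$ be their laws under the two labels. By the Cauchy--Schwarz inequality, the error probability is at least
\[
\tfrac12\sum\min(\mu_+,\mu_-)\ge\tfrac14\Big(\sum\sqrt{\mu_+\mu_-}\Big)^2=\tfrac14(1-4\kappa^2)^S ,
\]
which is at least $\frac14e^{-5\kappa^2S}$. By Hoeffding's inequality, a pattern violates the margin with probability at most $e^{-n\kappa^2/2}\le\frac18e^{-5\kappa^2S}$. Replace each such pattern by $y\,(1,\dots,1)$. This enforces the margin and lowers the error probability by at most that amount.

For (b), let one line, chosen uniformly at random, always equal the label, and let the others be independent fair signs. Compare this with a stream in which that line is also noise. On the second stream the learner errs with probability $1/2$, and reads the chosen line within $t$ presentations with probability at most $tS/n$. The two runs coincide until that line is read. For $t\le n/4S$, the error probability on the first stream is therefore at least $1/4$. $\square$

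By part (a), a budget of $M$ errors requires $S\ge\ln(T/8M)/5\kappa^2$ when $n$ is large. By Theorem~\ref{thm:main} with $m=2$, about $512\ln(2T/M)/\kappa^2$ slots suffice whenever $64R\le M\le T/16$. The synapse count is thus optimal up to a constant factor. By part (b), Eq.~(\ref{eq:trade}) is optimal for fixed $\kappa$ and $T\ge n/S$, up to the factor $\ln T\ln m$.

\subsection{Retention and the hippocampus}

Theorem~\ref{thm:main} limits the total cost of forgetting, since errors on a returning task come out of the same lifetime budget. It says nothing about a task that never returns. For that we add a hippocampal buffer of $H$ patterns, using the familiar method of reservoir replay \cite{Vitter,Chaudhry}. After the $t$th fresh pattern, each cell is independently overwritten by that pattern with probability $1/t$. One uniformly chosen cell is then replayed to the neuron. Let $F(t)$ be the fraction of \emph{all} the first $t$ fresh patterns that the neuron misclassifies just before this replay.

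\begin{theorem}\label{thm:ret}
Let the stream have margin $\kappa$ and inputs in $\{-1,0,1\}$. Take $m=2$ and integer initial strengths. Over any $T$ consecutive values of $t$,
\[
\frac1T\sum_t\E F(t)\le4e^{-\kappa^2S/512}+\frac{64R}T+\frac{2S\ln[n(L+1)]}H .
\]
\end{theorem}

\emph{Proof.} Let $\hat F(t)$ be the misclassified fraction of the buffer, so that replay $t$ is an error with probability $\E\hat F(t)$. The stream merged with its replays has margin $\kappa$ and does not depend on the neuron's random choices. Theorem~\ref{thm:main}, applied to $2T$ presentations, gives $\sum_t\E\hat F(t)\le2Te^{-\kappa^2S/512}+32R$.

The strengths remain integers, so for a given tap the neuron realizes at most $C=[n(L+1)]^S$ classifiers. The cells are independent uniform samples of the past. Each fixed classifier therefore satisfies
\[
\E e^{-H\hat F}=[1-(1-e^{-1})F]^H\le e^{-HF/2}.
\]
Summing $\E e^{H(F/2-\hat F)}\le1$ over the classifiers and using Jensen's inequality gives $\E\max(F/2-\hat F)\le(\ln C)/H$. Hence $\E F(t)\le2\E\hat F(t)+2(\ln C)/H$, and the claim follows. $\square$

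The slots and buffer cells needed for a given level of retention thus depend on neither the age of the device nor the number of tasks.

For exact retention, some memory of size proportional to $n$ cannot be avoided. Memory bounds in this spirit appear in Refs.~\cite{Dagan,CPP}. Ours uses the standard argument for random access codes \cite{Ambainis}.

\begin{theorem}
Let $n$ be a multiple of 6. Suppose that, for every two tasks with a joint margin of $1/3$ presented one after the other, a learner ends with a threshold neuron that classifies both without error, with probability at least $3/4$. Then it carries at least $n/32$ bits from the first task into the second.
\end{theorem}

\emph{Proof.} Divide the lines into $n/6$ groups of two triples each, and let an independent fair bit select one triple in each group. The first task has three positive patterns, $c=1,2,3$. Pattern $c$ is 1 on line $c$ of every selected triple, 0 on the rest of those triples, and $-1$ on the unselected triples.

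The second task depends only on a group index $j$. Its positive patterns are 1 on line $c$ of both triples of group $j$, 0 on the rest of that group, and arbitrary elsewhere. Both tasks also contain the negated patterns with label $-1$. Uniform weight on the selected triple of group $j$ has margin $1/3$ on both tasks.

A neuron that is correct on $x$ and $-x$ has a positive weighted sum on $x$, whatever its bias. Let $A$ and $A'$ be its total weights on the selected and unselected triples of group $j$, and let $\Omega$ be its total absolute weight elsewhere. Averaging over $c$, the first task gives $A/3-A'+\Omega>0$, and the second gives $(A+A')/3-\Omega>0$. Adding these yields $A>A'$, which reveals bit $j$.

Any one of the bits can thus be recovered from the carried memory with probability at least $3/4$. By Fano's inequality and the independence of the bits, that memory has at least $[1-H_2(1/4)]\,n/6>n/32$ bits, where $H_2$ is the binary entropy. $\square$

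\section{Hardware implementation of the rule}

We take inputs in $\{-1,0,1\}$, so that strengths and reserves can be kept as integers. The neuron then needs five elements: (1) a weight, (2) a reserve counter, (3) an address generator, (4) a stochastic gate and (5) an accumulator with a threshold. The product $z=yx_a$ only selects a pulse polarity, so the analog multiplier and subtractor of Ref.~\cite{Mullick} are not needed for the update. We use the usual idealized device laws.

\subsection{Non-volatile weights}

The strength $k$ can be stored as the position of a domain wall beneath a magnetic tunnel junction (MTJ) \cite{Sengupta}. An open gate sends $q$ unit pulses of polarity $z$ and one backward pulse, combined into a net displacement. Forward steps that would carry the wall past the end of the track are diverted to the reserve.

Measured against a reference junction with its wall at $k=0$, the conductance is proportional to the junction area swept by the wall. A uniform junction gives $W=k/L$. A junction whose width grows as $(1+5m)^{k/L}$, above a uniform track, gives Eq.~(\ref{eq:exp}). Neither shape has to be exact, because any normalized curves obeying Eq.~(\ref{eq:W}) will do. For a straight-line curve, $k$ can instead be held in a register of binary MTJs with binary-weighted readout. Neither option relies on remanent strain, whose retention is left open in Ref.~\cite{Mullick}.

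\subsection{The reserve and the address generator}

The reserve is a saturating counter of binary MTJs. When it empties, the weight is reset and the address register is loaded from unbiased binary stochastic neurons. We pad $n$ to a power of two with idle lines. A slot stores
\[
\lceil\log_2n\rceil+\lceil\log_2(L+1)\rceil+\lceil\log_2R\rceil=O\big(\log(n/\kappa)\big)
\]
bits. The generator need not be accurate. Uniformity was used only in Step 4, so if every line has probability at least $1/n'$, Theorem~\ref{thm:main} holds with $n'$ in place of $n$.

\subsection{The gate and the accumulator}

The slots are scanned in order through one address decoder, and their read currents are integrated to give $h_d$. The straintronic spin neuron \cite{Biswas} can threshold $h_D$. Once the label is known, a second scan drives a single gate device with a current that is affine in $s_{d-1}$, reading each weight before it is updated. Sharing this device among the slots avoids mismatch between gates.

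A binary stochastic neuron outputs 1 with probability $[1+\tanh(I/I_0)]/2$ \cite{Camsari}. This is the logistic gate with $s=-2I/I_0$. A stable MTJ written in the thermally activated regime \cite{LiZhang} can also serve. It switches with probability
\begin{equation}
f(s)=1-\exp(-e^{-s}),\quad s=\Delta_0\Big(1-\frac I{I_c}\Big)-\ln\frac{t_p}{t_0},
\end{equation}
where $\Delta_0$ is the barrier in units of $k_BT$, $I_c$ the critical current, $t_p$ the pulse width and $t_0$ the attempt time. With $v=e^{-s}$ we have $f\le v$ and $|(\ln f)'|=v/(e^v-1)\le1$. Also $f\ge1-e^{-1}$ for $s\le0$. All three conditions in Eq.~(\ref{eq:f}) therefore hold.

\subsection{Memory upsets}

Suppose that $(m-1)^2\le n$ and that the slots suffer $U$ upsets in total. Each upset sends one slot to an allowed state that may depend on its own previous state. The times and nature of the upsets are independent of the neuron's random choices.

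Apply Lemma~\ref{lem} separately between the upsets of each slot. Each upset adds $8R$ to $Q$ for that slot, and hence $12R$ to the right side of Eq.~(\ref{eq:sum}). The error bound grows by $32RU/S$. Corrupting every slot once thus costs no more than one change of the reference rule.

\section{Conclusion}

We have given a synaptogenesis rule whose errors and writes are bounded on arbitrarily ordered data, using a number of synapses that is optimal up to a constant factor. The rule recovers from changes of task and from corrupted memory. With a replay buffer it also retains past patterns, and a dense memory of some kind is necessary if retention is to be exact.

The result has limits. The constants are large and have not been optimized. At $\kappa=1/4$ and $m=2$, the theorem calls for $L=614$ and $S\approx8200\ln T$, and allows about $2\times10^4\,n$ errors. It is therefore informative only for very wide inputs and long lifetimes. The analysis covers a single threshold neuron on fixed features, and excludes an environment that reacts to the neuron's outputs. The dependence of Eq.~(\ref{eq:trade}) on $\kappa$ is not known to be optimal. Finally, the circuits have not been built, and their energy use and the dynamic range of the gate remain to be measured.

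\end{document}
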